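\documentclass{ws-procs9x6}
\newcommand{\be}{\begin{equation}} \newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}} \newcommand{\eea}{\end{eqnarray}}
\newcommand{\nsl}{\rlap{/}n}
\newcommand{\ksl}{\rlap{/}k}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bb}{{\bf b}}

\begin{document}

\title{Gauge Link Reversal and Gluonic Poles in Fragmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gluonic poles are known to vanish in the transverse moments of
fragmentation correlators. We study the unintegrated correlator, for which
the soft gluon limit is not zero. A spectral analysis gives an exact
identity: a suitably regulated correlator with any number of past-pointing
Wilson lines is a finite linear combination of correlators with only
future-pointing lines, with explicit coefficients that add up to one. This
holds at every transverse separation, at finite rapidity cutoff and for any
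final state, whatever the behavior at zero gluon momentum. Consequently,
wherever the fragmentation function of $e^+e^-$ annihilation exists
independently of the cutoff, the function for any other link exists and
equals it, and its cutoff corrections are bounded by those in annihilation.
\end{abstract}

\keywords{Fragmentation function, gauge link, gluonic pole, universality}

\bodymatter

\section{Introduction}

Azimuthal asymmetries such as the Collins effect are analyzed by combining
data from semi-inclusive deep inelastic scattering (SIDIS), $e^+e^-$
annihilation and hadron collisions. This presupposes that the same
transverse momentum dependent (TMD) fragmentation functions enter all of
them. Their operator definitions, however, differ. Each of the other partons
in the hard process supplies a Wilson line, pointing to the future if that
parton is outgoing and to the past if it is incoming~\cite{boer,bomhof}.

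For distribution functions the orientation matters, and time reversal gives
the sign change of the Sivers function~\cite{collins02}. For fragmentation
functions the hadronic out-state prevents the use of time reversal. The
question is then usually put in terms of transverse moments. In the first
moment,
\be
\Delta_\partial^{\alpha[\cU]}
=\tilde\Delta_\partial^\alpha+C_G^{[\cU]}\,\pi\,\Delta_G^\alpha(x,x),
\label{moment}
\ee
the link $\cU$ enters only through a number $C_G^{[\cU]}$. It multiplies the
gluonic pole matrix element $\Delta_G(x,x)$, a quark-gluon correlator at zero
gluon momentum~\cite{boer}.

Mukherjee, Gamberg and Mulders found $\Delta_G(x,x)=0$ in a class of
spectator models~\cite{source}. Meissner and Metz gave a model independent
proof~\cite{mm}, and Gamberg, Mukherjee and Mulders extended the result to
the multi-gluon poles of higher moments, concluding that the TMD correlator
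is universal~\cite{gmm}. A second line of work is perturbative and at leading
power. It comprises the analyses of SIDIS and annihilation by Metz and
Collins~\cite{metz,book}, that of hadrons in jets by Yuan~\cite{yuan}, and
the observation that the direction of a Wilson line drops out once Glauber
exchange is subtracted~\cite{rs}.

The step from the moments to the full correlator meets two obstacles.
\begin{itemize}
\item The correlator contains logarithms of the transverse separation $b$,
so it is not given by a Taylor series at $b=0$.
\item At $b\neq0$ the quark-gluon correlator does not vanish in the soft
gluon limit. Its value there is tied to the rapidity divergence, as
Sec.~\ref{sec:model} shows in a spectator model.
\end{itemize}

In this work we use neither moments nor the soft gluon limit. We prove an
identity, Eq.~(\ref{main}), which expresses the regulated correlator for any
link through future-pointing ones. It is exact at finite rapidity cutoff and
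involves no power counting. It yields a bound on the process dependence,
Eq.~(\ref{bound}). It also yields universality at finite $b$ for all links,
Eq.~(\ref{univ}), given that the function is well defined in annihilation.

The analyticity we exploit is the one behind the Reeh-Schlieder and
Bisognano-Wichmann theorems~\cite{reeh,bw}. Rothstein and Saavedra have used
complex boosts to relate phases to rapidity anomalous
dimensions~\cite{saavedra}, and Liu has used coordinate space analyticity to
relate TMD soft factors~\cite{liu}. To our knowledge the identity and the
bound derived here are new.

\section{Gauge links in fragmentation correlators\label{sec:def}}

Let $P$ be the momentum of the hadron, with no transverse part, and $n$ a
light-like vector with $P\cdot n=1$. For a parton momentum $k$ we write
$x=k\cdot n$ and $k^2=2xk^--\bk^2$. The fragmenting quark has $x=1/z$.

Suppose the hard process has $r$ further colored partons, of which $I$ are
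incoming. To parton $j$ belongs a line of signed length $L$ in its color
representation,
\be
B_j(L)=U_j(L)\,\chi_j(Ln),\quad
U_j(L)={\mathcal P}\exp\Big[-ig\int_0^L\!ds\;n\cdot A^a(sn)\,t_j^a\Big].
\ee
Outgoing partons have $L>0$ and incoming ones $L<0$. The finite length
regulates the rapidity divergence. We allow two ways of ending the line. In
covariant gauge perturbation theory $\chi_j$ may simply be an open color
index, contracted across the cut. Alternatively $\chi_j$ is an auxiliary
scalar field with a flavor of its own, whose propagation across the cut takes
the place of the transverse link. The operator on each side of the cut is
then gauge invariant, as is needed beyond perturbation theory.

The final state is produced by
\be
O({\bf L})=H\cdot\overline\psi(0)\,\nsl\;B_1(L_1)\cdots B_r(L_r),
\label{source}
\ee
where $H$ is the invariant color tensor of the hard amplitude. The correlator
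is
\be
\Delta(z,b)=\sum_X\int\frac{d\sigma}{2\pi}\,e^{i\sigma/z}
\langle0|O^\dagger_{\sigma n+b}({\bf L}')|P,X\rangle
\langle P,X|O({\bf L})|0\rangle ,
\label{corr}
\ee
where the subscript denotes a translation and Dirac indices are left open.
Annihilation has $(r,I)=(1,0)$ and SIDIS has $(1,1)$. The links with
additional loops found in $2\to2$ parton scattering~\cite{bomhof} come from
$(3,2)$.

We cut the lines off smoothly, by averaging over their lengths:
\be
B_j^\pm[p]=\int_{-\infty}^\infty ds\;p(s)\,B_j(\pm t\,e^s).
\label{avg}
\ee
A \emph{profile} $p$ is a smooth function that, with all its derivatives,
falls faster than any exponential. The cutoff is removed by $t\to\infty$. Our
standard profile is
\be
\varphi_a(s)=\frac{1}{\sqrt{2\pi}\,w}\,e^{-(s-a)^2/2w^2},
\ee
with any fixed width $w>0$. We write $O^{[\cU]}$ and $\Delta^{[\cU]}$ when
every line has its physical orientation and a standard profile. Each of the
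$2r$ lines in Eq.~(\ref{corr}) may have its own real offset $a$.

The label $[+]$ means that all lines point to the future. Because $H$ is
invariant, they then combine into a single line in the quark representation
up to the distance $\min_jL_j$. Thus $\Delta^{[+]}$ is the annihilation
correlator for every $r$. Only the termination of the link, at distances of
order $t$, varies.

The soft factor $S(b)$ is obtained by replacing $\overline\psi\nsl$ in
Eq.~(\ref{source}) with an outgoing Wilson line $Y_v$ along a fixed time-like
vector $v$, setting $\sigma=0$ and summing over all final states. No point of
$Y_v$ lies in the past of the light ray, since $n\cdot(sv-Ln)>0$ for $s>0$.
Time ordering therefore leaves $Y_v$ on the left. The subtracted function is
the limit of $\Delta/S$, with the same link in both
factors, a subtraction of the kind used in Refs.~\refcite{ch,jmy}.

We work with an ultraviolet regulator and assume two standard properties, on
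which the spectral argument of Ref.~\refcite{mm} also rests.
\begin{itemize}
\item[(A)] The vacuum is Poincar\'e invariant, the spectrum of the momentum
operator $\hat P$ lies in the closed forward cone, and matrix elements are
tempered distributions.
\item[(B)] The order of the fields along the light ray in
Eq.~(\ref{source}) is immaterial~\cite{jaffe}.
\end{itemize}

\section{The spectral approach\label{sec:spec}}

Consider the state $O({\bf L})|0\rangle$ as a function of one length
$L=L_j$. By (B) we can move $B_j$ next to the vacuum. Let
$\hat p=n\cdot\hat P$, which is non-negative by (A). If the lines end on
fields we may choose the gauge $n\cdot A=0$, and without any expansion
\be
B_j(L)|0\rangle=e^{iL\hat p}\,\chi_j(0)|0\rangle .
\ee
In a covariant gauge the term with $N$ gluon fields on the line is
\bea
&&(-igL)^N\int_{0<u_1<\dots<u_N<1}\!\!d^Nu\;
e^{iu_1L\hat p}\,n\cdot A(0)\,e^{i(u_2-u_1)L\hat p}\cdots\nonumber\\
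&&\hspace{3.5cm}\times\,n\cdot A(0)\,e^{i(1-u_N)L\hat p}\,\chi_j(0)|0\rangle .
\label{series}
\eea
Every exponential has a non-negative frequency in $L$. The factor $L^N$
differentiates the Fourier transform and does not enlarge its support. In
both cases any matrix element $F(L)$ of the state has the form
\be
F(L)=\int dq\;f(q)\,e^{iqL},\qquad {\rm supp}\,f\subset[0,\infty),
\label{support}
\ee
with $f$ tempered. We assume nothing about $f$ at $q=0$. It may have a step,
logarithms, $\delta(q)$ or derivatives of $\delta(q)$.

Now define, for $0\le\arg L\le\pi$,
\be
h(L)=\frac1L\,\varphi_{a+i\pi}\big(\ln(L/t)\big).
\ee
This function is analytic in the upper half plane, where
\be
|h(L)|\le e^{\pi^2/2w^2}\,\frac{\varphi_a(\ln|L/t|)}{|L|}.
\ee
Hence $h$ vanishes faster than any power as $L\to0$ and as $L\to\infty$,
uniformly in $\arg L$. So do its derivatives, which differ from it by powers
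of $1/L$ and $\ln L$. On the real axis $h$ is therefore a Schwartz function,
and closing the contour upwards gives
\be
\hat h(q)=\int_{-\infty}^\infty dL\;h(L)\,e^{iqL}=0
\qquad\mbox{for all }q\ge0 .
\label{cauchy}
\ee
For $\epsilon>0$ the function $\hat h(q+\epsilon)$ vanishes on a neighborhood
of ${\rm supp}\,f$, and it tends to $\hat h(q)$ in the Schwartz topology as
$\epsilon\to0$. Thus
\be
\int dL\;h(L)F(L)=\lim_{\epsilon\downarrow0}\int dq\;f(q)\,\hat h(q+\epsilon)=0 .
\ee
For $L<0$ we have $\ln L=\ln|L|+i\pi$, so that
$h(L)=-\varphi_a(\ln|L/t|)/|L|$. Separating the two half lines we obtain
\be
\int ds\;\varphi_a(s)\,F(-te^s)=\int ds\;\varphi_{a+i\pi}(s)\,F(te^s).
\label{flip}
\ee
Acting on the vacuum, a past-pointing line equals a future-pointing line
whose cutoff rapidity is shifted by $i\pi$.

The complex profile can be traded for three ordinary averages. Put
$\eta=e^{-\pi^2/2w^2}$, $y=\pi(s-a)/w^2$ and $\theta_l=2\pi l/3$ for
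$l=0,1,2$, and define
\be
p_l(s)=\varphi_a(s)\,\frac{1+\cos(y-\theta_l)}{1+\eta\cos\theta_l},\qquad
c_l=\frac{2e^{i\theta_l}}{3\eta}\,(1+\eta\cos\theta_l).
\ee
Since $\int ds\,\varphi_ae^{\pm iy}=\eta$, each $p_l$ is a probability
density. From $\varphi_{a+i\pi}=\varphi_ae^{iy}/\eta$ and
$\sum_le^{i\theta_l}[1+\cos(y-\theta_l)]=\frac32e^{iy}$ one finds
\be
\varphi_{a+i\pi}=\sum_lc_l\,p_l,\qquad
\sum_lc_l=1,\qquad\sum_l|c_l|=\frac2\eta .
\label{three}
\ee

We apply Eqs.~(\ref{flip}) and (\ref{three}) to the incoming lines one after
another. This is allowed because Eq.~(\ref{support}) holds for each line
whatever the profiles of the others. Write ${\bf l}=(l_1,\dots,l_I)$ and
$c_{\bf l}=c_{l_1}\cdots c_{l_I}$. Let $O^{[+]}_{\bf l}$ be the operator in
which the incoming lines are turned to the future and given the profiles
$p_{l_1},\dots,p_{l_I}$. Then
\be
O^{[\cU]}|0\rangle=\sum_{\bf l}c_{\bf l}\;O^{[+]}_{\bf l}|0\rangle .
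\label{state}
\ee
Inserting this and its adjoint into Eq.~(\ref{corr}) gives our main result.
\emph{Under {\rm(A)} and {\rm(B)}, for every link and all $z$, $b$ and $t$,}
\be
\Delta^{[\cU]}(z,b;t)=\sum_{{\bf l},{\bf l}'}
c_{\bf l}\,c^*_{{\bf l}'}\;\Delta^{[+]}_{{\bf l}{\bf l}'}(z,b;t),
\qquad\sum_{{\bf l},{\bf l}'}c_{\bf l}\,c^*_{{\bf l}'}=1 .
\label{main}
\ee
The coefficients depend only on $w$. The SIDIS correlator, for example, is
exactly a combination of nine annihilation correlators that differ only in
how the link is cut off.

Equation~(\ref{state}) is an equality of states. The same identity therefore
holds for polarized hadrons, for several hadrons, for jets, and without
integration over $k^-$. The operator standing to the left of the lines played
no role, so the identity also holds for gluon fragmentation and for $S$, with
the same coefficients.

The argument covers two other common regulators. If the gluon field on the
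line is damped by $e^{-|s/L|}$, which is the $\delta$
regulator~\cite{esv}, the $u_i$ in Eq.~(\ref{series}) run to infinity with
weights $e^{-u_i}$, and Eq.~(\ref{support}) is unchanged. For a single
space-like line~\cite{book}, take the end point $Ln-\bar n/L$, where $\bar n$
is a second future light-like vector. Then $L$ sets the rapidity of the line
and $L\to-L$ reverses it. The exponentials become $e^{iqL-i\bar q/L}$ with
$q,\bar q\ge0$, multiplied by integer powers of $L$. They are analytic and
bounded for ${\rm Im}\,L>0$, so the integral against $h$ again vanishes.

For distribution functions the lines act on $|P\rangle$ instead of the
vacuum. The frequencies then extend down to $q=-1$, Eq.~(\ref{cauchy}) does
not cover them, and there is no such identity.

\section{Universality\label{sec:univ}}

For any trial function $\hat\Delta(z,b)$ define the remainder
$R=\Delta-\hat\Delta S$. Since $\Delta$ and $S$ both obey Eq.~(\ref{main}),
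so does $R$. With Eq.~(\ref{three}), each Dirac component satisfies
\be
\big|R^{[\cU]}(z,b;t)\big|\le\big(4e^{\pi^2/w^2}\big)^{I}\,
\max_{{\bf l},{\bf l}'}\big|R^{[+]}_{{\bf l}{\bf l}'}(z,b;t)\big| .
\label{bound}
\ee
No further assumption enters here. If $\hat\Delta S$ approximates the
annihilation correlators to some accuracy, it approximates the correlator of
any process to the same accuracy, up to a fixed factor. For $w=\pi$ that
factor is $(4e)^I$.

To remove the cutoff we must say what it means for the annihilation function
to be well defined. Let $Z(t)$ be $S^{[+]}$ with all profiles equal to
$\varphi_0$. The condition, at a given $(z,b)$, is the following.
\begin{itemize}
\item[(C)] For every termination and every choice of the $2r$ profiles,
$S^{[+]}/Z$ has a finite limit ${\mathcal N}$ as $t\to\infty$, and
$\Delta^{[+]}/Z\to{\mathcal N}\hat\Delta$, where $\hat\Delta$ does not depend
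on these choices.
\end{itemize}
This says that the soft subtraction removes the dependence on the cutoff. It
refers to future-pointing lines only. We take it as the input from
factorization in annihilation and do not prove it for QCD.

Under (C), Eq.~(\ref{bound}) gives $R^{[\cU]}/Z\to0$. It remains to show that
we may divide by $S^{[\cU]}$. At each $t$, $S^{[+]}/Z$ is linear and
continuous in each profile, and the profiles form a Fr\'echet space. By the
Banach-Steinhaus theorem the limit ${\mathcal N}$ is also continuous in each
profile. The profile $\varphi_a$ is an entire function of $a$ with values in
that space. For standard profiles ${\mathcal N}$ is therefore entire in each
offset, and by Hartogs' theorem it is an entire function
${\mathcal N}({\bf a})$ of all $2r$ of them. It is not identically zero,
since ${\mathcal N}(0)=1$. By Eq.~(\ref{flip}),
\be
S^{[\cU]}/Z\to{\mathcal N}({\bf a}+i\pi{\bf e}),
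\ee
where ${\bf e}$ has entries $+1$ for incoming lines in the amplitude, $-1$
for those in its conjugate, and $0$ otherwise. As a function of real
${\bf a}$ this limit is analytic and not identically zero, so it vanishes at
most on a set of measure zero. We conclude that \emph{if {\rm(C)} holds, then
for every link and almost all offsets}
\be
\lim_{t\to\infty}\frac{\Delta^{[\cU]}(z,b;t)}{S^{[\cU]}(b;t)}=\hat\Delta(z,b).
\label{univ}
\ee
The existence of this limit is part of the conclusion. The equality includes
the normalization, the T-odd functions and the dependence on $v$, which is
the Collins-Soper evolution~\cite{cs}.

In perturbation theory (C) is replaced by the statement that, at each order,
$S^{[+]}$ grows at most like a power of $\ln t$ and $R^{[+]}$ falls like a
power of $t$. Equation~(\ref{main}) transfers both properties to $[\cU]$.
With open indices the lowest order of $S^{[\cU]}$ is a nonzero color factor,
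so Eq.~(\ref{univ}) then holds order by order for all offsets.

For the amplitudes of SIDIS and annihilation one need not assume cutoff
independence, because boost invariance supplies it. Take a single open line,
and let $F_X(L)=\langle X|O(L)|0\rangle$ be continuous in $L>0$ for a set of
final states $X$ closed under longitudinal boosts. Suppose only that for
\emph{some} function $Z_1$
\be
F_X(L)/Z_1(L)\to A_X\qquad(L\to+\infty),
\label{exist}
\ee
with $A_Y\ne0$ for some $Y$. We may then take $Z_1=F_Y/A_Y$. A boost turns
$F_Y(\lambda L)$ into a fixed power of $\lambda$ times $F_{Y'}(L)$, where
$Y'$ is the boosted state. Hence $Z_1(\lambda L)/Z_1(L)$ has a finite limit
for every $\lambda>0$. This limit is measurable and multiplicative in
$\lambda$ and equals one at $\lambda=1$, so it is $\lambda^\kappa$ for some
complex $\kappa$.

For a function with this property, Potter's theorem~\cite{bgt} provides
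constants $C$, $\beta$ and $L_0$ such that
$|Z_1(te^s)/Z_1(t)|\le Ce^{\beta|s|}$ whenever $t,te^s\ge L_0$. In particular
$|Z_1(t)|$ is bounded below by a power of $t$, while the lengths below $L_0$
contribute less than any power of $t$ to Eq.~(\ref{avg}). Dominated
convergence then gives, for complex $a$,
\be
\frac1{Z_1(t)}\int ds\;\varphi_a(s)F_X(te^s)\to
A_X\,e^{\kappa a+\kappa^2w^2/2}.
\ee
Comparing $a$ with $a+i\pi$ and using Eq.~(\ref{flip}), we find for the
averaged amplitudes
\be
\lim_{t\to\infty}\frac{F^{[-]}_X(t)}{Z_1(t)}
=e^{i\pi\kappa}\lim_{t\to\infty}\frac{F^{[+]}_X(t)}{Z_1(t)} .
\label{phase}
\ee
Reversing the link multiplies all fragmentation amplitudes by one constant,
which is fixed by the Sudakov exponent $\kappa$.

If Eq.~(\ref{exist}) holds with $Z_1=1$, the boost argument is not needed and
the two amplitudes coincide, for any operator on the left. This can be
compared with the dimensionally regulated soft amplitudes of Kang, Labun and
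Lee~\cite{kll}. At order $g^3$ they find equal amplitudes for annihilation
and deep inelastic scattering, but a different phase for Drell-Yan. In
Drell-Yan the second line is incoming and does not stand on the left, so our
argument does not apply.

\section{The gluonic pole in a spectator model\label{sec:model}}

We now show that Eq.~(\ref{univ}) is not a statement about vanishing gluonic
poles. A quark of mass $m$ couples through a point-like vertex to a neutral
hadron of mass $M$ and a charged spectator of mass $M_s>m-M$ and spin $0$ or
$1/2$. The gluon is Abelian, has mass $m_g>0$, and is treated in Feynman
gauge. All transverse momenta are cut off at $\Lambda$. We take one open line
of sharp length and call the lowest order correlator $\Delta_0(z,b)$.

Let $\rho(x_1,b)$ be the correlator in which the line in the amplitude is
replaced by $\int\frac{ds}{2\pi}e^{-ix_1s}\,g\,n\cdot A(sn)$. Using the field
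strength $G^{n\alpha}$ instead of $n\cdot A$ defines the quark-gluon
correlator $\Delta_G^\alpha(x_1,b)$. Since $n^2=0$, the whole $L$ dependence
of $\Delta$ at order $g^2$ is
\be
\int_0^x dx_1\;\rho(x_1,b)\,\frac{1-e^{ix_1L}}{x_1}.
\label{oneloop}
\ee

There are four graphs. In the first, the gluon $k_1$ is absorbed by the quark
before the hadron vertex. With $u=x_1/x$ and
$\nsl(\ksl-\ksl_1+m)\nsl=2(x-x_1)\nsl$, it multiplies the lowest order
amplitude by
\bea
&&ig^2\int\frac{dk_1^-\,d^2k_1}{(2\pi)^4}\,
\frac{2(x-x_1)}{(k_1^2-m_g^2+i0)\big((k-k_1)^2-m^2+i0\big)}\nonumber\\
&&\qquad=-g^2\int\frac{d^2k_1}{(2\pi)^3}\,
\frac{1-u}{(\bk_1-u\bk)^2+\mu^2(u)-i0},
\label{virt}
\eea
where $\mu^2(u)=(1-u)m_g^2+um^2-u(1-u)k^2$ and we have taken the residue at
the gluon pole for $0<u<1$. In the second graph, the gluon crosses the cut
and attaches to the quark in the conjugate amplitude. It multiplies the
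lowest order integrand for momentum $k-k_1$ by
\be
g^2\int\frac{d^2k_1}{2x_1(2\pi)^3}\,\frac{2x\,e^{i\bk_1\cdot\bb}}{k^2-m^2}.
\label{real}
\ee
Here $k_1^-=(\bk_1^2+m_g^2)/2x_1$, so that
$x_1(k^2-m^2)\to x(\bk_1^2+m_g^2)$ as $x_1\to0$.

In the other two graphs the gluon attaches to the spectator. They have one
more denominator of order $1/x_1$, while $n^2=0$ removes $k_1^-$ from their
numerators. They are thus of order $x_1$. Adding the graphs,
\bea
\rho(0^+,b)&=&\tfrac12\,\tilde K(b)\,\Delta_0(z,b),\nonumber\\
\tilde K(b)&=&2g^2\int\frac{d^2k_1}{(2\pi)^3}\,
\frac{e^{i\bk_1\cdot\bb}-1}{\bk_1^2+m_g^2}
\simeq\frac{g^2}{2\pi^2}\Big[K_0(m_g|\bb|)-\ln\frac\Lambda{m_g}\Big],
\eea
where the last form holds at large $\Lambda$. This is the one-loop
Collins-Soper kernel.

For $\Delta_G$ one replaces $n\cdot A$ by
$i(x_1A^\alpha-k_1^\alpha\,n\cdot A)$. The first term is of order $x_1$ in
all four graphs, because a transverse index allows no power of $k_1^-$ in the
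numerators of the first two and at most one in the others. The second term
inserts $-ik_1^\alpha$ into the integrals above. We obtain
\be
\Delta_G^\alpha(0^+,b)
=-\frac12\,\frac{\partial\tilde K}{\partial b^\alpha}\,\Delta_0
\simeq\frac{g^2m_g}{4\pi^2}\,K_1(m_g|\bb|)\,
\frac{b^\alpha}{|\bb|}\,\Delta_0(z,b),
\label{pole}
\ee
which is not zero. This is the form taken in the model by the special
rapidity divergence of twist-three TMD functions, which Rodini and Vladimirov
related to the derivative of the Collins-Soper kernel~\cite{rv}.

At $b=0$ and finite $\Lambda$ the integrand is odd in $\bk_1$, and the pole
vanishes as found in Refs.~\refcite{source,mm,gmm}. At fixed $\bk_1$,
however, Eq.~(\ref{virt}) shows that the gluon singularity leaves a finite
residue as it moves to $k_1^-=\infty$. Arguments that drop this
contribution~\cite{source,gmm} therefore do not extend to $b\neq0$.

Since $\rho$ is integrable and equals $\rho(0^+,b)+O(x_1)$ near the origin,
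the Riemann-Lebesgue lemma turns Eq.~(\ref{oneloop}) into
$\rho(0^+,b)\ln(-iL)+{\rm const}+o(1)$, with the same constant for
$L\to+\infty$ and $L\to-\infty$. Up to terms of order $g^2$ that are
independent of the lengths or vanish in the limit,
\be
\Delta=\Delta_0\Big[1+\tfrac12\tilde K\ln(-iL)+\tfrac12\tilde K\ln(iL')\Big].
\ee
For the soft factor with $v_T=0$, the density is the integral
$\frac12\tilde K$ with $m_g^2$ replaced by $m_g^2+x_1^2v^2/(v\cdot n)^2$. It
has the same endpoint value and gives the same logarithms, so $\Delta/S$ is
cutoff independent at this order, as (C) requires. Reversing the link
multiplies the two sides of the cut by $1\pm\frac{i\pi}2\tilde K(b)$, and the
phases cancel. The virtual graphs alone reproduce Eq.~(\ref{phase}), with
$\kappa\simeq-(g^2/4\pi^2)\ln(\Lambda/m_g)$.

\section{Conclusion}

We have shown that in fragmentation a change of the gauge link is equivalent
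to a change of the rapidity cutoff on a future-pointing link. The identity
(\ref{main}) and the bound (\ref{bound}) need only the properties (A) and
(B). They hold for any number of incoming and outgoing lines and for any
measurement on the final state.

For a quantity whose future-pointing limit is finite and cutoff independent,
all terms in Eq.~(\ref{main}) tend to the same value. Applied to the first
moment (\ref{moment}), this gives back $\Delta_G(x,x)=0$. At finite
transverse separation the gluonic pole is not zero. The subtracted
fragmentation function is nevertheless the same for all links, provided it is
well defined in annihilation in the sense of (C), a condition we have checked
only at one loop in a model. These results concern the correlators. Whether a
given hadronic cross section factorizes into them is a separate
question~\cite{rogers}.

\begin{thebibliography}{99}

\bibitem{boer} D. Boer, P. J. Mulders and F. Pijlman,
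{\em Nucl. Phys. B} {\bf 667}, 201 (2003).

\bibitem{bomhof} C. J. Bomhof, P. J. Mulders and F. Pijlman,
{\em Phys. Lett. B} {\bf 596}, 277 (2004);
{\em Eur. Phys. J. C} {\bf 47}, 147 (2006).

\bibitem{collins02} J. C. Collins, {\em Phys. Lett. B} {\bf 536}, 43 (2002).

\bibitem{source} A. Mukherjee, L. Gamberg and P. J. Mulders,
arXiv:0808.2374; L. P. Gamberg, A. Mukherjee and P. J. Mulders,
{\em Phys. Rev. D} {\bf 77}, 114026 (2008).

\bibitem{mm} S. Meissner and A. Metz,
{\em Phys. Rev. Lett.} {\bf 102}, 172003 (2009).

\bibitem{gmm} L. P. Gamberg, A. Mukherjee and P. J. Mulders,
{\em Phys. Rev. D} {\bf 83}, 071503 (2011), arXiv:1010.4556.

\bibitem{metz} A. Metz, {\em Phys. Lett. B} {\bf 549}, 139 (2002);
J. C. Collins and A. Metz, {\em Phys. Rev. Lett.} {\bf 93}, 252001 (2004).

\bibitem{book} J. C. Collins, {\em Foundations of Perturbative QCD}
(Cambridge University Press, 2011).

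\bibitem{yuan} F. Yuan, {\em Phys. Rev. Lett.} {\bf 100}, 032003 (2008);
{\em Phys. Rev. D} {\bf 77}, 074019 (2008).

\bibitem{rs} I. Z. Rothstein and I. W. Stewart,
{\em JHEP} {\bf 08}, 025 (2016).

\bibitem{reeh} H. Reeh and S. Schlieder,
{\em Nuovo Cim.} {\bf 22}, 1051 (1961).

\bibitem{bw} J. J. Bisognano and E. H. Wichmann,
{\em J. Math. Phys.} {\bf 16}, 985 (1975).

\bibitem{saavedra} I. Z. Rothstein and M. Saavedra, arXiv:2312.03676.

\bibitem{liu} Y. Liu, arXiv:2312.05957.

\bibitem{ch} J. C. Collins and F. Hautmann,
{\em Phys. Lett. B} {\bf 472}, 129 (2000).

\bibitem{jmy} X. Ji, J.-P. Ma and F. Yuan,
{\em Phys. Rev. D} {\bf 71}, 034005 (2005).

\bibitem{jaffe} R. L. Jaffe, {\em Nucl. Phys. B} {\bf 229}, 205 (1983);
M. Diehl and T. Gousset, {\em Phys. Lett. B} {\bf 428}, 359 (1998).

\bibitem{esv} M. G. Echevarria, I. Scimemi and A. Vladimirov,
{\em JHEP} {\bf 09}, 004 (2016).

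\bibitem{cs} J. C. Collins and D. E. Soper,
{\em Nucl. Phys. B} {\bf 193}, 381 (1981).

\bibitem{bgt} N. H. Bingham, C. M. Goldie and J. L. Teugels,
{\em Regular Variation} (Cambridge University Press, 1987), Theorem 1.5.6.

\bibitem{kll} D. Kang, O. Z. Labun and C. Lee, arXiv:1504.04006.

\bibitem{rv} S. Rodini and A. Vladimirov, arXiv:2204.03856;
arXiv:2306.09495.

\bibitem{rogers} T. C. Rogers and P. J. Mulders,
{\em Phys. Rev. D} {\bf 81}, 094006 (2010).

\end{thebibliography}

\end{document}
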